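\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[A Short Proof of Lewy-Type Nondegeneracy]{A Short Proof of Lewy-Type Nondegeneracy for Gradient-Dependent Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve an elliptic equation $a^{ij}(Du)u_{ij}=0$ with smooth
coefficients in a domain of $\R^3$. Liu and Shi proved that $\det D^2u$ has no
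zeros when $Du$ is a local homeomorphism. We give a short proof, based on one
differential inequality for the middle eigenvalue of the Hessian and two
explicit barriers. It does not use the Gleason--Wolff theorem, the
Gordan--Noether theorem, unique continuation, monodromy, or a Legendre
transform. It also proves more: if $\det D^2u$ does not change sign, then it
vanishes everywhere or nowhere. We include a short proof of the companion
theorem on convex rings.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a smooth injective map may vanish, but an elliptic equation can
prevent this. Lewy showed that it cannot happen for harmonic maps of the plane
\cite{Lewy1936}. In three dimensions it can happen for general harmonic maps,
by an example of Wood \cite{Wood}, but a second theorem of Lewy excludes it for
gradients of harmonic functions \cite{Lewy1968}. Gleason and Wolff extended the
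latter result to harmonic functions in higher dimensions whose Hessian has at
most one negative eigenvalue \cite{GleasonWolff}.

Nonlinear versions are recent. Li, Liu and Ma treated $p$-harmonic functions
without critical points in $\R^3$ \cite{LiLiuMa}. Liu and Shi \cite{LiuShi} then
treated all elliptic equations of the form
\begin{equation}\label{eq:main}
 a^{ij}(Du)u_{ij}=0\qquad\text{in }\Omega.
\end{equation}
We sum over repeated indices, write $\Sym_n$ for the real symmetric
$n\times n$ matrices, and take $0<\alpha<1$. The purpose of this paper is to give
an elementary proof of their main result, \cite[Theorem~1.1]{LiuShi}.

\begin{theorem}[Local Lewy theorem]\label{thm:local}
Let $a\in C^\infty(\mathcal U,\Sym_3)$ be positive definite on an open set
$\mathcal U\subset\R^3$. Let $u\in C^{2,\alpha}_{\mathrm{loc}}(\Omega)$ be a
solution of \eqref{eq:main} in a domain $\Omega\subset\R^3$ whose gradient takes
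values in $\mathcal U$. If $Du:\Omega\to Du(\Omega)$ is a local homeomorphism,
then $\det D^2u$ has no zero in $\Omega$. Hence $Du$ is a local
$C^\infty$-diffeomorphism, and it is a $C^\infty$-diffeomorphism onto its image
whenever it is injective.
\end{theorem}

The proofs in \cite{LiLiuMa,LiuShi} use a different method for each rank of a
singular Hessian. Rank two requires a partial Legendre transform and a
cancellation in a cubic term. In rank zero, analyticity or strong unique
continuation produces a leading Taylor polynomial. The Gleason--Wolff theorem
shows that its Hessian determinant vanishes, the Gordan--Noether theorem reduces
it to two variables, and a monodromy argument contradicts injectivity. In
particular, the harmonic theory is an input to those proofs.

We use none of these tools. Injectivity serves only to show that $\det D^2u$
does not change sign and is not identically zero. The rest is the following
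statement, which for harmonic functions is due to Lewy \cite{Lewy1968}.

\begin{theorem}[Hessian dichotomy]\label{thm:dichotomy}
Let $a$, $\Omega$ and $u$ be as in Theorem~\ref{thm:local}, but do not assume that
$Du$ is a local homeomorphism. If $\det D^2u$ does not change sign in $\Omega$,
then it vanishes either everywhere or nowhere.
\end{theorem}

The proof can be summarized in a few lines. After a change of sign, the middle
eigenvalue $\lambda$ of $a(Du)D^2u$ is nonnegative and has the same zeros as
$\det D^2u$. One computation shows that, on $\{\lambda>0\}$, the function
$\lambda^{1/3}$ is a supersolution, and that $\lambda$ is one as well away from
the zeros of $D^2u$. Hopf's lemma, applied to these two functions, shows that
$D^2u$ vanishes on the boundary of $\{\lambda>0\}$, and that it does so to finite
order somewhere. Near a point of least order this boundary lies on a curve. But a
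curve in $\R^3$ is too thin to contain the zeros of a H\"older continuous
supersolution.

The closest earlier computation is that of Qiu, Yan, Zhou and Zhu
\cite[Lemma~2.1]{QYZZ}. They proved $\Delta\lambda^{1/3}\le0$ for harmonic
functions with $\det D^2u<0$, and related this to the Jacobi inequality of Warren
and Yuan \cite{WarrenYuan}. They use it at infinity to obtain a Liouville
theorem, and they quote Lewy's theorem to deal with zeros of the determinant.
Proposition~\ref{prop:key} below extends their inequality to \eqref{eq:main},
with errors that remain controlled as the Hessian degenerates. Our main
observation is that this inequality proves the Lewy theorem itself.

The remaining devices are familiar. Viscosity inequalities for eigenvalues
appear in the constant rank theorems of \cite{BIS,OgdenYuan}, and testing a matrix
inequality on a moving vector is used in \cite{Andrews,BCD}. The argument that
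produces the curve is the usual one for singular sets of solutions; see
\cite{CaffarelliFriedman}.

The second theorem of Liu and Shi is independent of the first and concerns convex
rings. A smooth convex hypersurface is called strictly convex here when all its
principal curvatures are positive.

\begin{theorem}[Convex-ring gradient theorem]\label{thm:ring}
Let $\Omega_1\Subset\Omega_0$ be bounded smooth strictly convex domains in
$\R^n$, $n\ge2$, and put $\Omega=\Omega_0\setminus\overline{\Omega_1}$. Let
$a\in C^0(\mathcal U,\Sym_n)$ be positive definite on an open set
$\mathcal U\subset\R^n$. Suppose that $u\in C^3(\Omega)\cap C^2(\overline\Omega)$
solves \eqref{eq:main}, with $u=0$ on $\partial\Omega_0$, $u=1$ on
$\partial\Omega_1$, and $Du(\overline\Omega)\subset\mathcal U\setminus\{0\}$.
Suppose also that each body $K_t=\overline{\Omega_1}\cup\{u\ge t\}$,
$0\le t\le1$, is bounded by a smooth strictly convex hypersurface. Then $D^2u$ has
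one positive and $n-1$ negative eigenvalues in $\Omega$, so that
$(-1)^{n-1}\det D^2u>0$. Moreover, $Du$ is a $C^2$-diffeomorphism of $\Omega$ onto
\[
 \{r\nu:\nu\in\Sph^{n-1},\ \rho_0(\nu)<r<\rho_1(\nu)\}
\]
for some continuous functions $0<\rho_0<\rho_1$.
\end{theorem}

For this theorem we keep the Gauss-map coordinates of \cite{LiuShi}, and observe
that they make the Schur-complement identity used there unnecessary.

Section~\ref{sec:prelim} fixes notation and proves two lemmas of a standard kind.
Theorems~\ref{thm:local} and~\ref{thm:dichotomy} are proved in
Section~\ref{sec:local}, and Theorem~\ref{thm:ring} in Section~\ref{sec:ring}.
Section~\ref{sec:examples} records the consequences for two classical equations.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $a$, $\Omega$ and $u$ are as in
Theorem~\ref{thm:dichotomy}. If $u\in C^{k,\alpha}_{\mathrm{loc}}$ with $k\ge2$,
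then $a(Du)\in C^{k-1,\alpha}_{\mathrm{loc}}$, and interior Schauder regularity
\cite[Theorem~6.17]{GilbargTrudinger} gives $u\in C^{k+1,\alpha}_{\mathrm{loc}}$.
Thus $u$ is smooth. Put
\[
 A(x)=a(Du(x)),\qquad g=A^{-1},\qquad L=A^{ij}\partial_i\partial_j .
\]
Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of the symmetric matrix
$A^{1/2}D^2u\,A^{1/2}$, or equivalently of $AD^2u$. They are continuous, and
\eqref{eq:main} says that
\begin{equation}\label{eq:trace}
 \lambda_1+\lambda_2+\lambda_3=0.
\end{equation}
In particular, $\lambda_1<0<\lambda_3$ wherever $D^2u\ne0$. Write
$\lambda=\lambda_2$. Since $\lambda_1\lambda_2\lambda_3=\det A\,\det D^2u$, we have
\begin{equation}\label{eq:sign}
 \operatorname{sgn}\lambda=-\operatorname{sgn}\det D^2u
 \qquad\text{at every point of }\Omega.
\end{equation}

An affine substitution $x=x_0+Tz$ turns \eqref{eq:main} into an equation of the
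same form, with coefficient field $T^{-1}a(T^{-\top}q)T^{-\top}$. It leaves the
operator $L$ and the functions $\lambda_i$ unchanged. Taking $T=A(x_0)^{1/2}Q$
with a suitable orthogonal matrix $Q$, we may arrange that
\begin{equation}\label{eq:normal}
 x_0=0,\qquad A(0)=g(0)=I,\qquad D^2u(0)=\diag(\lambda_1,\lambda,\lambda_3).
\end{equation}
Both $T$ and $T^{-1}$ stay bounded as $x_0$ ranges over a compact subset of
$\Omega$.

The following well-known fact contains all the topology we need. Its proof uses
only the basic properties of the Brouwer degree \cite[Chapter~1]{Deimling}.

\begin{lemma}\label{lem:degree}
If $G\in C^\infty(\Omega,\R^3)$ is locally injective, then $\det DG$ does not
change sign and is not identically zero.
\end{lemma}

\begin{proof}
Let $B\Subset\Omega$ be a ball such that $G$ is injective on $\overline B$. The set
$G(B)$ is connected and misses $G(\partial B)$, so $\deg(G,B,G(x))$ is the same for
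all $x\in B$. By excision, this number does not depend on the choice of $B\ni x$.
It is therefore a locally constant, hence constant, function of $x\in\Omega$. It
equals $\operatorname{sgn}\det DG(x)$ whenever $\det DG(x)\ne0$, which proves the
first claim.

Near a point where the rank of $DG$ is largest, that rank is constant. If it were
less than three, the rank theorem would make $G$ constant along a curve.
\end{proof}

A function $\varphi$ \emph{touches $w$ from below} at $x$ if $\varphi\le w$ near
$x$ and $\varphi(x)=w(x)$. We call a continuous function $w\ge0$ a
\emph{supersolution off its zeros} in an open set $V\subset\Omega$ if, for each
compact $K\subset V$, there is a constant $C>0$ such that
\begin{equation}\label{eq:super}
 L\varphi(x)\le C\bigl(|D\varphi(x)|+\varphi(x)\bigr)
\end{equation}
whenever $x\in K$, $w(x)>0$, and a smooth $\varphi$ touches $w$ from below at $x$.
Nothing is tested at the zeros of $w$, but $C$ must remain bounded near them. This
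notion is invariant under affine substitutions.

Part (i) of the next lemma is Hopf's boundary lemma. Part (ii) is a form of the
classical fact that curves in $\R^3$ are removable for supersolutions.

\begin{lemma}\label{lem:growth}
Let $w$ be a supersolution off its zeros in a neighborhood of $x_0$.
\begin{enumerate}
\item[(i)] If $w>0$ in an open ball whose boundary contains $x_0$, then
$w(x_0+se)\ge cs$ for some vector $e$, some $c>0$, and all small $s>0$.
\item[(ii)] If the zeros of $w$ near $x_0$ lie on a smooth embedded curve through
$x_0$, then $w(x_0+se)\ge cs^{1/4}$ for some vector $e$, some $c>0$, and all small
$s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_0=0$, and let $C$ be a constant for \eqref{eq:super} on a fixed closed ball
about $0$. Suppose that $\psi$ is continuous on a smaller concentric closed ball
$\overline B$ and has the following properties:
\begin{enumerate}
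\item[(a)] $\psi(0)=0$, and $\psi<0$ at every zero of $w$ in
$\overline B\setminus\{0\}$;
\item[(b)] in $B\cap\{\psi>0\}$, the function $\psi$ is smooth and
$L\psi>C(|D\psi|+\psi)$.
\end{enumerate}
We claim that $w\ge\eps\psi$ in $B$ for some $\eps>0$. By (a), $w$ is positive on
the compact set $\partial B\cap\{\psi\ge0\}$, so we can choose $\eps$ with
$w\ge\eps\psi$ on $\partial B$. If $\eps\psi-w$ had a positive maximum $\delta$, it
would be attained at an interior point where $\psi>0$, and hence $w>0$. At that
point $\eps\psi-\delta$ touches $w$ from below, and \eqref{eq:super} contradicts
(b). It remains to choose $\psi$.

(i) Use coordinates in which the given ball is $\{|x|^2<2Rx_1\}$, and set
\[
 \psi=x_1(1+kx_1)-|x|^2/R.
\]
At the origin, $|D\psi|+\psi=1$ and $L\psi=2kA^{11}-2\tr A/R$. Fix $k>0$ so large
that $L\psi(0)>C$. Then (b) holds when $B$ is small. At a zero of $w$ we have
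$x_1\le|x|^2/(2R)$, so (a) holds once $k|x_1|<1$ on $\overline B$. Finally,
$\psi(se_1)=s+O(s^2)$.

(ii) Use coordinates in which $A(0)=I$ and the curve is $(x_1,x_2)=\gamma(x_3)$,
with $\gamma(0)=\gamma'(0)=0$. Set
\[
 y=(x_1,x_2)-\gamma(x_3)\in\R^2,\qquad \psi=|y|^{1/4}-|x|^2.
\]
Property (a) is clear. The planar Laplacian of $|y|^{1/4}$ is
$\frac1{16}|y|^{-7/4}$. Also $(Dy)A(Dy)^\top=I_2+O(|x|)$ and $|y|=O(|x|)$. For
$y\ne0$ the chain rule therefore gives
\[
 L\psi=\Bigl(\frac1{16}+O(|x|)\Bigr)|y|^{-7/4},
 \qquad |D\psi|+|\psi|=O(|y|^{-3/4}).
\]
Thus (b) holds when $B$ is small. Finally, $\psi(se_1)=s^{1/4}-s^2$.
\end{proof}

\section{The local theorem in dimension three}\label{sec:local}

We begin with the differential inequality.

\begin{proposition}\label{prop:key}
Suppose that $\lambda\ge0$ in $\Omega$. Then
\begin{enumerate}
\item[(i)] $\lambda$ is a supersolution off its zeros in $\{D^2u\ne0\}$;
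\item[(ii)] $\lambda^{1/3}$ is a supersolution off its zeros in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K\subset\Omega$ be compact, and let a smooth $\varphi$ touch $\lambda$ from
below at a point of $K$ where $\lambda>0$. Normalize at this point as in
\eqref{eq:normal}. The constants $C$, $C_0$ and those implicit in $O(\cdot)$ will
depend only on $a$, $u$ and $K$.

Set $M=D^2u-\varphi g$. By \eqref{eq:trace},
\[
 M(0)=\diag(-\mu,0,\kappa),\qquad
 \mu=\lambda-\lambda_1>0,\qquad \kappa=\lambda_3-\lambda,\qquad
 \mu-\kappa=3\lambda,
\]
where the eigenvalues are evaluated at $0$. Near $0$ we have $M_{11}<0$, and $M$ has
at most one negative eigenvalue because $\varphi\le\lambda_2$. Hence
\[
 M(\xi,\xi)-\frac{M(e_1,\xi)^2}{M_{11}}\ge0\qquad\text{for all }\xi\in\R^3,
\]
since otherwise $M$ would be negative definite on the plane spanned by $e_1$ and
$\xi$. Take $\xi=e_2+(\tau\cdot x)e_3$ with a fixed $\tau\in\R^3$, and expand at the
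origin. With $X=DM_{12}(0)$ and $Y=DM_{23}(0)$, the result is
\[
 M_{22}(x)+2(\tau\cdot x)(Y\cdot x)+\kappa(\tau\cdot x)^2
 +\frac{(X\cdot x)^2}{\mu}+o(|x|^2)\ge0.
\]
From now on everything is evaluated at the origin. Since $M_{22}=0$ there, it
follows that
\[
 DM_{22}=0,\qquad
 -\tfrac12\Delta M_{22}\le2\tau\cdot Y+\kappa|\tau|^2+\frac{|X|^2}{\mu}.
\]
Put $t=|X|/\mu$, so that $|X|^2/\mu=2t|X|-\mu t^2$. Choosing $\tau$ with $|\tau|=t$
and $\tau\cdot Y=-t|Y|$, we obtain
\begin{equation}\label{eq:variation}
 -\tfrac12\Delta M_{22}\le2t\bigl(|X|-|Y|\bigr)-3\lambda t^2.
\end{equation}

Next we differentiate the equation. We have $Du_2=\lambda e_2$, and $DM_{22}=0$
gives $Du_{22}=D\varphi+O(\lambda)$. Because $A=a(Du)$, the chain rule yields
$\partial_2A=O(\lambda)$ and $\partial_2^2A=O(|D\varphi|+\lambda)$. Therefore
\begin{align*}
 \Delta u_2&=-(\partial_2A^{ij})u_{ij}=O(\lambda),\\
 \Delta u_{22}&=-2(\partial_2A^{ij})u_{ij2}-(\partial_2^2A^{ij})u_{ij}
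 =O(|D\varphi|+\lambda).
\end{align*}
Since $M_{22}=u_{22}-\varphi g_{22}$, the second line gives
\begin{equation}\label{eq:laplace}
 \Delta\varphi=-\Delta M_{22}+O(|D\varphi|+\lambda).
\end{equation}
To use the first line, write
\[
 Du_{12}=(-u_{233},\,0,\,u_{123})+(-u_{222},\,u_{122},\,0)+(\Delta u_2,\,0,\,0).
\]
By the triangle inequality, $|Du_{12}|\le|Du_{23}|+|Du_{22}|+|\Delta u_2|$. As
$X=Du_{12}-\lambda Dg_{12}$ and $Y=Du_{23}-\lambda Dg_{23}$, we conclude that
\[
 |X|-|Y|\le E,\qquad\text{where }E=|D\varphi|+C_0\lambda
\]
for a suitable $C_0\ge1$. Together with \eqref{eq:variation} and
\eqref{eq:laplace}, this gives
\begin{equation}\label{eq:key}
 L\varphi=\Delta\varphi\le4tE-6\lambda t^2+CE.
\end{equation}
Both assertions follow from \eqref{eq:key}.

(i) If $K\subset\{D^2u\ne0\}$, then $\mu\ge\min_K(-\lambda_1)>0$. Since
$|X|\le C$, the number $t$ is bounded, and so $L\varphi\le CE$.

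(ii) For every $t$ we have $4tE-6\lambda t^2\le2E^2/(3\lambda)$. Since
$\varphi=\lambda$ at the origin,
\[
 \Delta\varphi-\frac{2|D\varphi|^2}{3\varphi}\le C(|D\varphi|+\varphi).
\]
If $\chi$ touches $\lambda^{1/3}$ from below, apply this to $\varphi=\chi^3$. The
left side equals $3\chi^2\Delta\chi$, and division by $3\chi^2$ gives
$L\chi\le C(|D\chi|+\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The function $-u$ solves \eqref{eq:main} with coefficient field $a(-q)$, so we may
assume that $\det D^2u\le0$. By \eqref{eq:sign}, $\lambda\ge0$, and we must show that
the open set $P=\{\lambda>0\}$ is empty or equal to $\Omega$. Suppose not. Then
\[
 Z=\Omega\cap\partial P
\]
is nonempty, and $\lambda=0$ on $Z$. Let $Z_0$ consist of the points of $Z$ that lie
on the boundary of an open ball contained in $P$. This set is dense in $Z$. Indeed,
if $x\in P$ is close to $z\in Z$, then the largest open ball about $x$ contained in
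$P$ has a point of $Z_0$ on its boundary, within distance $2|x-z|$ of $z$.

\smallskip
\emph{Step 1: $D^2u=0$ on $Z$.} Suppose that $z\in Z_0$ and $D^2u(z)\ne0$. Then
$\lambda_1<\lambda=0<\lambda_3$ at $z$. Thus $\lambda$ is a simple eigenvalue and is
smooth near $z$. It has a minimum at $z$, so $\lambda(x)=O(|x-z|^2)$. This
contradicts the linear growth given by Proposition~\ref{prop:key}(i) and
Lemma~\ref{lem:growth}(i). Hence $D^2u=0$ on $Z_0$, and by density on $Z$.

\smallskip
\emph{Step 2: near one of its points, $Z$ lies on a curve.} At a point $z\in Z_0$,
Proposition~\ref{prop:key}(ii) and Lemma~\ref{lem:growth}(i) give
\[
 cs^3\le\lambda(z+se)\le C|D^2u(z+se)|
\]
for small $s>0$. So $D^2u$ does not vanish to infinite order at $z$. Consequently
there is a largest integer $m\ge2$ such that all derivatives of $u$ of orders
$2,\dots,m$ vanish on all of $Z$. Choose a point $x_0\in Z$ and a partial derivative
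$v$ of $u$ of order $m-1$ such that $D^2v(x_0)\ne0$. Note that $Dv=0$ on $Z$.

Differentiating $A^{ij}u_{ij}=0$ a total of $m-1$ times gives $A^{ij}v_{ij}=0$ at
$x_0$, because every other term contains a derivative of $u$ of order between $2$
and $m$. Thus the nonzero matrix $D^2v(x_0)$ is indefinite and has rank at least
two. Two components of $Dv$ therefore have independent gradients at $x_0$. Near
$x_0$, their common zero set is a smooth embedded curve $\Gamma$ containing $Z$.

\smallskip
\emph{Step 3: conclusion.} Choose a small open neighborhood $V$ of $x_0$ such that
$V\setminus\Gamma$ is connected. This set meets the open set $P$, because
$x_0\in\partial P$, and it misses $\partial P$. It is therefore contained in $P$, so
all zeros of $\lambda$ in $V$ lie on $\Gamma$. Proposition~\ref{prop:key}(ii) and
Lemma~\ref{lem:growth}(ii), together with $D^2u(x_0)=0$, now give
\[
 cs^{3/4}\le\lambda(x_0+se)\le C|D^2u(x_0+se)|\le C's
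\]
for all small $s>0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:degree} with $G=Du$, the function $\det D^2u$ does not change sign
and is not identically zero. By Theorem~\ref{thm:dichotomy} it has no zeros. Since
$u$ is smooth, $Du$ is a local $C^\infty$-diffeomorphism by the inverse function
theorem. An injective local diffeomorphism is a diffeomorphism onto its image.
\end{proof}

\section{Convex rings in arbitrary dimension}\label{sec:ring}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Since $u$ has no critical points, $0<u<1$ in $\Omega$, and $\partial K_t=\{u=t\}$
has inner unit normal $N=Du/|Du|$. By strict convexity, $N$ maps each
$\partial K_t$ diffeomorphically onto $\Sph^{n-1}$, and $D^2u$ is negative definite
on $N^\perp$. Hence
\[
 (u,N):\overline\Omega\longrightarrow[0,1]\times\Sph^{n-1}
\]
is a homeomorphism, and its restriction to $\Omega$ is a $C^2$-diffeomorphism onto
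$(0,1)\times\Sph^{n-1}$. Denote the inverse by $x(t,\nu)$ and put
$s(t,\nu)=|Du(x(t,\nu))|$. Then
\[
 u(x(t,\nu))=t,\qquad Du(x(t,\nu))=s(t,\nu)\,\nu .
\]
Differentiation in $t$ gives $s\,\nu\cdot x_t=1$ and $D^2u\,x_t=s_t\nu$. Thus the
splitting $\R^n=\nu^\perp\oplus\R x_t$ is orthogonal for the quadratic form $D^2u$,
and
\[
 D^2u(x_t,x_t)=s_t/s.
\]
If $s_t\le0$ at some point, then $D^2u$ is nonzero and negative semidefinite there,
which contradicts \eqref{eq:main}. So $s_t>0$, and $D^2u$ has one positive and $n-1$
negative eigenvalues. The inequality $s_t>0$ also shows that
$(t,\nu)\mapsto s(t,\nu)\nu$ is injective and that $Du(\Omega)$ is the stated ring,
with $\rho_0=s(0,\cdot)$ and $\rho_1=s(1,\cdot)$. The inverse function theorem,
applied to the $C^2$ map $Du$, completes the proof.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-Laplace and minimal surface equations}
\label{sec:examples}

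An equation $\operatorname{div}\mathcal F(Du)=0$ has the form \eqref{eq:main}, with
$a$ equal to the symmetric part of $D\mathcal F$. Theorems~\ref{thm:local}
and~\ref{thm:dichotomy} therefore apply whenever that matrix is smooth and positive
definite. Two examples are
\[
 \mathcal F(q)=|q|^{p-2}q\quad(q\ne0,\ 1<p<\infty),
 \qquad
 \mathcal F(q)=\frac{q}{\sqrt{1+|q|^2}}\quad(q\in\R^3).
\]
For these equations, the local injectivity assumed in \cite{LiLiuMa,LiuShi} can be
weakened to a sign condition.

\begin{corollary}
Let $\Omega\subset\R^3$ be a domain. Suppose that
$u\in C^{2,\alpha}_{\mathrm{loc}}(\Omega)$ either is $p$-harmonic without critical
points, where $1<p<\infty$, or solves the minimal surface equation. If $\det D^2u$
does not change sign and is not identically zero, then $Du$ is a local real-analytic
diffeomorphism.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dichotomy}, $D^2u$ is invertible everywhere. Smooth solutions of
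elliptic equations with real-analytic coefficients are real analytic \cite{Morrey},
so the local inverses of $Du$ are real analytic as well.
\end{proof}

\end{document}
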